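# Real spectrum forces a tau-function form for $\mathcal{PT}$-symmetric and non-$\mathcal{PT}$-symmetric Wadati potentials on quasi-periodic and random lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger operator with a bounded complex potential $V=-q^2-iq'$, where the real function $q$ is periodic, almost periodic or stationary random. We prove that if the spectrum is real, even only outside a bounded set, then almost surely $V=-2(\log\tau)''$, where $\tau$ is a Fredholm determinant and an entire function of finite order. Hence $q$ is meromorphic in the whole plane, its residues lie in $i\mathbb Z$, and it has poles unless it is constant. For Hölder quasi-periodic $q$ with arbitrary frequencies we obtain a necessary and sufficient condition for the spectrum to be real at high energies. As applications, all nonconstant trigonometric lattices and all Gaussian arrays with spacings bounded above and below have non-real spectrum at arbitrarily high energies.

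## 1. Introduction

A complex potential can have an entirely real spectrum. Bender and Boettcher [1] connected this fact with parity-time ($\mathcal{PT}$) symmetry, which has since become a design principle for optical media with gain and loss [2]. A prominent family is due to Wadati [3]:

$$H=-\frac{d^2}{dx^2}+V,\qquad V=-q^2-iq',\tag{1}$$

where the potential base $q$ is real. The potential is $\mathcal{PT}$-symmetric when $q$ is even.

Tamilselvan, Kanna and Khare [4] produced many potentials (1) from soliton and elliptic solutions of the sine-Gordon, modified Korteweg–de Vries (mKdV), combined mKdV–sine-Gordon and Gardner equations. On numerical evidence they suggested that the $\mathcal{PT}$-symmetric ones have real spectrum. Their work raises a converse question: must an extended Wadati potential with real spectrum have the form supplied by soliton theory?

Localized potentials need not. A single-lobe base gives real spectrum on a zero background [5] or a constant one [6]. For periodic bases, Biondini, Oregero and Tovbis [7] showed that the non-real Zakharov–Shabat (Z-S) spectrum is bounded exactly when $q$ is finite-band. Algebro-geometric potentials are known to be meromorphic [8]. Biondini, Luo, Oregero and Tovbis [9] proved that $c\,\mathrm{dn}\,x$ is finite-band exactly when $c$ is an integer, and that (1) then has real spectrum. The spectral results in [7, 9] rest on the Floquet discriminant, which does not exist without periodicity.

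For self-adjoint operators, Kotani theory [10] replaces Floquet theory and leads to analyticity and to tau functions [11, 12]. It uses the Herglotz property of the Weyl functions, which fails for (1). Tau functions have also been used recently to construct focusing flows without decay assumptions [13]. We know of no earlier result that deduces the structure of an aperiodic stationary potential (1) from the reality of its spectrum.

We answer the converse question for bounded stationary ergodic potentials. Our substitute for the Herglotz property is a one-sided inequality for the Lyapunov exponent of every perturbed base. When the spectrum is real, $q$ is almost extremal in this inequality, so a first variation must be small. This joins the two Weyl functions across the real axis, up to an exponentially small error.

Several ingredients have precedents. The first-variation formula is of Johnson–Moser type [14], and multisolitons are known to minimize spectral functionals [15]. The reconstruction step adapts the $A$-function of Simon [16], the inverse theory of skew-self-adjoint Dirac systems [17], and the determinants of Dyson and Pöppe [18].

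Section 2 states the results and sets up the Z-S problem. Section 3 continues the Weyl function, and section 4 constructs the potential from it. Section 5 treats quasi-periodic potentials, section 6 gives applications, and section 7 concludes.

## 2. Stationary complex potentials and the Z-S problem

### 2.1. Setting and results

Let $\theta_x$ be a measurable, measure-preserving ergodic flow on a probability space $\Omega$, and write $\langle\cdot\rangle$ for the mean. Let $q_\omega(x)=q(\theta_x\omega)$ be real, with supremum norm and Lipschitz constant at most $Q$, where $Q\ge1$. The operator $H_\omega$ in (1) acts in $L^2(\mathbb R)$.

The quantity $\|(H_\omega-E)^{-1}\|^{-1}$, set to zero on the spectrum, is flow invariant and Lipschitz in $E$. Hence the spectrum is almost surely a fixed set $\Sigma$.

We call the family *quasi-periodic* if $\Omega=\mathbb T^d$, $\theta_x\omega=\omega+x\nu$ with rationally independent frequencies, and $q$ is Hölder continuous on $\mathbb T^d$. No Diophantine condition is imposed.

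Write $g^\sharp(z)=\overline{g(\bar z)}$. Given a function $A$ that is analytic in a horizontal strip about $\mathbb R$ and real on $\mathbb R$, define

$$(\Gamma_zg)(s)=z\int_{1-s}^1A\big(z(s+t-1)\big)g(t)\,dt,\qquad \tau(z)=e^{\frac i2\int_0^zA}\,{\det}_2(1+i\Gamma_z).\tag{2}$$

Here $\Gamma_z$ acts in $L^2(0,1)$ and $\det_2$ is the regularized Fredholm determinant. The function $\tau$ is analytic in the same strip. It has no real zeros, because $\Gamma_x$ is self-adjoint for real $x$.

**Theorem 1.** *Suppose that $\Sigma\setminus\mathbb R$ is bounded. For almost every $\omega$, and for every $\omega$ in the quasi-periodic case, there is an entire $A$ such that $\tau$ is entire of finite order and*

$$V_\omega=-2(\log\tau)'',\qquad q_\omega=i\Big(\log\frac{\tau^\sharp}{\tau}\Big)'.\tag{3}$$

*Thus $q_\omega$ is meromorphic in $\mathbb C$, and its poles are simple with residues in $i\mathbb Z$. It has poles unless it is constant.*

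On the real line, (3) reads $q=2(\arg\tau)'$. This is the arctangent form of the explicit mKdV and sine-Gordon solutions used in [4].

**Theorem 2.** *Let $a>0$. Suppose that $|\operatorname{Im}\zeta|\le e^{-a\operatorname{Re}\zeta}$ whenever $\zeta^2\in\Sigma$ and $\operatorname{Re}\zeta$ is sufficiently large. Then (3) holds almost surely, with $A$ and $\tau$ analytic in $|\operatorname{Im}z|<a/4$.*

For smooth $q$ define

$$m_1=q,\qquad m_{n+1}=-m_n'+q\sum_{j=1}^{n-1}m_jm_{n-j}.\tag{4}$$

The products $qm_n$ are the usual conserved densities of the mKdV equation.

**Theorem 3.** *For a quasi-periodic family, $\Sigma\setminus\mathbb R$ is bounded if and only if the $q_\omega$ are smooth and there is $C$ with $\sup_{\omega,x}|m_n|\le C^n$ for all $n$. In that case one can take*

$$A(s)=\sum_{n\ge0}m_{n+1}(0)\frac{(-s)^n}{n!}.$$

### 2.2. The Lyapunov exponent

For a bounded measurable $u:\Omega\to\mathbb C$ and $\zeta=\xi+iy$, consider

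$$v'=\begin{pmatrix}-i\zeta&u(\theta_x\omega)\\-\bar u(\theta_x\omega)&i\zeta\end{pmatrix}v.\tag{5}$$

Let $T(x,\zeta)$ be its fundamental matrix, with $T(0,\zeta)=1$. Every solution satisfies

$$(|v|^2)'=2y\,(|v_1|^2-|v_2|^2).\tag{6}$$

The Lyapunov exponent $\gamma_u(\zeta)=\lim_{L\to\infty}L^{-1}\langle\log\|T(L,\zeta)\|\rangle$ is a decreasing limit along $L=2^n$. Together with (6), this gives

$$\gamma_u\text{ is subharmonic},\qquad 0\le\gamma_u\le|y|.\tag{7}$$

The system has an *exponential dichotomy* with constants $K,\kappa>0$ if it has nonzero solutions $v^\pm$ with $|\det(v^-,v^+)|\ge K^{-1}|v^-||v^+|$ and

$$|v^\pm(x\pm t)|\le Ke^{-\kappa t}|v^\pm(x)|\qquad(x\in\mathbb R,\ t\ge0).$$

We use the following theorem [19]. For a bounded matrix function $B$, the operator $d/dx-B:H^1(\mathbb R)\to L^2(\mathbb R)$ is invertible if and only if $v'=Bv$ has an exponential dichotomy on $\mathbb R$.

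For $u=q$, the function $\phi=v_2-iv_1$ solves $H\phi=\zeta^2\phi$, and $\phi'=i\zeta(v_2+iv_1)-iq\phi$. For $\zeta\ne0$ the map $v\mapsto(\phi,\phi')$ and its inverse are bounded. The first-order operator for $(\phi,\phi')$ is invertible exactly when $H-\zeta^2$ is, since the resolvent of $H$ extends to a map $H^{-1}\to H^1$. Thus, for $\zeta\neq0$, the point $\zeta^2$ is in the resolvent set exactly when (5) has a dichotomy.

By ergodicity, $K$ and $\kappa$ may be taken almost surely constant. A dichotomy also passes to locally uniform limits of translates of $q$. In particular, all members of a quasi-periodic family have the same non-real spectrum.

**Lemma 1.** *Let (5) with $u=q$ have a dichotomy, and add to its coefficient a traceless matrix $W(x)$ with $\|W\|_\infty\le c\kappa$. The two lines of decaying solutions persist, depend holomorphically on $W$, and move by at most $C\|W\|_\infty/\kappa$.*

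*If this holds almost surely and $W$ is stationary, the new exponent is $\gamma_q(\zeta)+\operatorname{Re}\Lambda(W)$, where $\Lambda$ is holomorphic and*

$$|\Lambda(W)-\langle\operatorname{tr}\Pi W\rangle|\le C\|W\|_\infty^2/\kappa.$$

*Here $\Pi$ projects onto $v^-$ along $v^+$, and $c,C$ depend only on $K$.*

*Proof.* In the basis $v^-/|v^-|,\ v^+/|v^+|$, the coefficient is $\operatorname{diag}(\lambda_-,\lambda_+)+(w_{jk})$, with $\lambda_\pm=(\log|v^\pm|)'$ and $|w_{jk}|\le C\|W\|_\infty$. The line $(1,\chi)$ is invariant when

$$\chi'=(\lambda_+-\lambda_-)\chi+w_{21}+(w_{22}-w_{11})\chi-w_{12}\chi^2.$$

Integrate from $-\infty$. The kernel is at most $K^2e^{-2\kappa(x-t)}$, so we obtain a contraction on $\|\chi\|_\infty\le C\|W\|_\infty/\kappa$. Its fixed point is holomorphic in $W$. The other line is found by integrating from $+\infty$.

Along $(1,\chi)$, solutions grow at the mean rate $\gamma_q+\operatorname{Re}\langle w_{11}+w_{12}\chi\rangle$. This rate is positive, so it is the new exponent. Finally, $w_{11}=\operatorname{tr}\Pi W$, and $w_{12}\chi$ is stationary because it does not depend on the phases of the basis vectors. ∎

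Taking $W$ to be a shift of $\zeta$ shows that *$\gamma_q$ is harmonic wherever $\zeta\ne0$ and $\zeta^2\notin\Sigma$.*

### 2.3. The Weyl function

For $u=q$, the ratio $m=v_1/v_2$ satisfies

$$m'=-2i\zeta m+q(1+m^2).\tag{8}$$

Call a non-real $\zeta$ *regular* if, for every $\omega$, equation (8) has a solution on $\mathbb R$ with $|m|\le1/4$, both at $\zeta$ and at $\bar\zeta$.

Let $\zeta$ be regular with $y>0$. The lines $(m,1)$ and $(1,-m^\sharp)$ are invariant for (5). By (6) they give a dichotomy with $\kappa=y/2$ and an absolute constant $K$. Hence $m$ is unique and has the form $m(\theta_x\omega,\zeta)$. By Lemma 1 it is holomorphic near regular points, and

$$|m(\omega,\zeta)-m(\omega',\zeta)|\le C\|q_\omega-q_{\omega'}\|_\infty/|y|.\tag{9}$$

Since $q$ is real, $m(\omega,-\bar\zeta)=\overline{m(\omega,\zeta)}$.

Every $\zeta$ with $|\zeta|\ge16Q^2(1+y^{-2})$ is regular, and there

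$$|m|\le\delta:=\frac Q{|\zeta|}\Big(1+\frac1{|y|}\Big)\le\frac18.\tag{10}$$

To see this, put $m=q/(2i\zeta)+n$. With $\pm$ the sign of $y$, equation (8) follows from

$$n(x)=-\int_x^{\pm\infty}e^{2i\zeta(t-x)}\Big(qm^2-\frac{q'}{2i\zeta}\Big)dt.$$

Since $Q\delta\le|y|/2$, the right side is a contraction on $\|n\|_\infty\le\delta/2$.

Now define

$$f=\frac m{1+mm^\sharp},\qquad G(\omega,\zeta)=f(\omega,\zeta)-f(\omega,\bar\zeta).$$

At regular points $|f|\le4/15$. Replacing $q$ by $q+p$ in (5) gives $\operatorname{tr}\Pi W=\bar pf-pf^\sharp$. For regular $\zeta$ with $y>0$ and complex $p$ with $\|p\|_\infty\le cy$, Lemma 1 therefore yields

$$\gamma_{q+p}(\zeta)-\gamma_q(\zeta)=\operatorname{Re}\langle\bar p\,G(\cdot,\zeta)\rangle+O(\|p\|_\infty^2/y),\tag{11}$$

with absolute constants.

## 3. Continuation of the Weyl function across the real axis

For $y>0$, the value $m(\omega,\zeta)$ depends only on $q_\omega$ on the right half-line. For $y<0$ it depends only on the left half-line. The next lemma shows that a nearly real spectrum ties these two functions together.

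**Lemma 2.** *Let $a>0$, $h=1/(4a)$, $0<b<a/2$ and $R>0$. Assume that:*

*(i) every point of $S=\{\xi\ge R,\ h\le y\le4h\}$ is regular;*

*(ii) $\zeta^2\notin\Sigma$ on $D'=\{\xi>R,\ he^{-a(\xi-R)}<y<4h\}$.*

*Then for almost every $\omega$ there are $R_\omega>R$ and a function $\tilde m$, holomorphic on $\{\xi\ge R_\omega,\ |y|\le2h\}$, such that*

$$|\tilde m|\le\tfrac12,\qquad |m-\tilde m|\le e^{-b(\xi-R_\omega)}\ \text{ on }y=\pm2h.\tag{12}$$

*Moreover $\langle e^{b(R_\omega-R)}\rangle\le C$, where $C$ depends only on $b/a$.*

*For a quasi-periodic family and $h\le1$, (12) holds for every $\omega$ with $b=\varepsilon a$ and $R_\omega=R+Ch\log(2/h)$. Here $\varepsilon,C>0$ depend only on the family.*

*Proof.* Let $D=\{\xi>R,\ 0<y<4h\}$. For $g$ bounded and continuous on the top edge of $D$, let $\mathcal Pg$ be the bounded harmonic function equal to $g$ on that edge and to zero on the other two. Then $|\mathcal Pg|\le\|g\|_\infty y/(4h)$.

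*Step 1: the first variation is small.* Let $\|p\|_\infty\le ch$ and put $\eta=\gamma_{q+p}-\gamma_q$. By (7), $|\eta|\le y$, so $\eta-\mathcal P\eta\le2y$.

By (ii), $\gamma_q$ is harmonic in $D'$, so $\eta-\mathcal P\eta$ is subharmonic there. It tends to zero on the top edge, where $\eta$ is continuous by Lemma 1. On the rest of $\partial D'$ we have $2y\le16he^{-a(\xi-R)}\cos ay$, and the right side is harmonic. The maximum principle for bounded subharmonic functions gives

$$\eta-\mathcal P\eta\le16he^{-a(\xi-R)}\quad\text{in }D'.\tag{13}$$

Put $U=G-\mathcal PG$ and fix $\zeta$ in the interior of $S$. Choose

$$p(\omega)=t\,\frac{U(\omega,\zeta)}{|U(\omega,\zeta)|},\qquad t=che^{-a(\xi-R)/2},$$

with $p=0$ where $U=0$. Apply (11) at $\zeta$ and on the top edge. The left side of (13) at $\zeta$ is then at least $t\langle|U|\rangle-Ct^2/h$. Hence

$$\langle|U(\cdot,\zeta)|\rangle\le Ce^{-a(\xi-R)/2}.\tag{14}$$

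Consequently

$$X_\omega=1+h^{-2}\iint_S|U|\,e^{b(\xi-R)}\,d\xi\,dy$$

satisfies $\langle X\rangle\le C$. From here on, constants may depend on $b/a$.

*Step 2: construction of $\tilde m$.* Fix $\omega$ with $X_\omega<\infty$. By reflection, $\mathcal PG$ extends to a bounded harmonic function on $\{\xi>R,\ |y|<4h\}$ that is odd in $y$. It therefore equals $F(\zeta)-F(\bar\zeta)$ for a holomorphic $F$, and

$$U(\zeta)=(f-F)(\zeta)-(f-F)(\bar\zeta).$$

Interior estimates for harmonic functions on discs of radius $h$ give, for $\xi\ge R+h$,

$$|U(\xi+2ih)|+h\,|(f-F)'(\xi\pm2ih)|\le CX_\omega e^{-b(\xi-R)}.$$

Thus $f-F$ has a limit along each of the lines $y=\pm2h$, and the two limits agree. Absorb this constant into $F$. Then $|f-F|\le CX_\omega e^{-b(\xi-R)}$ on both lines.

On $\{\xi\ge R+h,\ |y|\le2h\}$ we have $|F'|\le C/h$, because $\mathcal PG$ is bounded. So $|F|\le CX_\omega$ there. The maximum principle, with the barrier $e^{-b(\xi-R)}\cos by$, improves this to

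$$|F|\le\tfrac4{15}+CX_\omega e^{-b(\xi-R)}.$$

Define $R_\omega$ by $e^{b(R_\omega-R)}=C_1X_\omega$, with $C_1$ large. Then $|F|\le1/3$ for $\xi\ge R_\omega$.

The function $\Phi(s,t)=2s/(1+\sqrt{1-4st})$ is holomorphic, Lipschitz and bounded by $1/2$ for $|s|,|t|\le1/3$. Direct substitution gives $m=\Phi(f,f^\sharp)$. Hence $\tilde m=\Phi(F,F^\sharp)$ satisfies (12).

*Step 3: the quasi-periodic case.* Let $\beta$ be the Hölder exponent of $q$. By (9), $U(\cdot,\zeta)$ is $\beta$-Hölder with constant $C/h$. If its maximum modulus is $s$, then $|U|\ge s/2$ on a ball of radius $c(sh)^{1/\beta}$, so $\langle|U|\rangle\ge c(sh)^{1+d/\beta}$. By (14),

$$\sup_\omega|U|\le Ch^{-1}e^{-2\varepsilon a(\xi-R)},\qquad\varepsilon=\frac\beta{4(\beta+d)}.$$

With $b=\varepsilon a$ we obtain $X_\omega\le C/h$ for every $\omega$. Step 2 gives the stated $R_\omega$. ∎

## 4. Construction of the complex potential from the Weyl function

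This section proves Theorems 1 and 2.

### 4.1. The kernel

Fix $y_0\ge\max(32Q^2,2h)$. By (10), $m=O(1/|\zeta|)$ on $|y|\ge y_0$. The Paley–Wiener theorem gives a function $A$, with $e^{-2y_0s}A\in L^2(0,\infty)$, such that

$$m(\omega,\zeta)=-\int_0^\infty A(s)e^{2i\zeta s}\,ds,\qquad y>y_0.\tag{15}$$

The symmetry $\zeta\mapsto-\bar\zeta$ shows that $A$ is real. On $y<-y_0$, $m$ is likewise the transform of a function supported in $s\le0$. Therefore, for $s>0$ and with convergence in $L^2_{\rm loc}$,

$$A(s)=-\frac1\pi\Big(\int_{y=y_0}-\int_{y=-y_0}\Big)m(\omega,\zeta)e^{-2i\zeta s}\,d\zeta.$$

Suppose that Lemma 2 applies with $R\ge16Q^2(1+h^{-2})$. By (10), we may move the parts of the contour with $|\xi|\ge R_\omega$ to $y=\pm2h$, adding vertical segments at $\xi=\pm R_\omega$.

On the two right-hand rays write $m=\tilde m+(m-\tilde m)$. The bounded function $\tilde m$ tends to zero along both rays, and hence uniformly between them by the Phragmén–Lindelöf theorem. Cauchy's theorem turns its contribution into an integral across the segment $\xi=R_\omega$, $|y|\le2h$. The left-hand rays are treated by symmetry.

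What remains is an integral over a compact contour, together with ray integrals of $(m-\tilde m)e^{-2i\zeta s}$. By (12), these converge for complex $s$ with $|\operatorname{Im}s|<b/2$. So $A$ extends analytically to that strip, and

$$|A(s)|\le C(R_\omega+y_0+b^{-1})\,e^{2(R_\omega+y_0)|s|},\qquad|\operatorname{Im}s|\le b/4.\tag{16}$$

Under the hypothesis of Theorem 2, Lemma 2 applies for all large $R$. Letting $b\uparrow a/2$ along a sequence makes $A$ almost surely analytic in $|\operatorname{Im}s|<a/4$.

Under the hypothesis of Theorem 1, take $a=n$, $b=n/4$ and $R=Cn^2$ for $n=1,2,\dots$. The probability that $R_\omega>R+1$ is at most $Ce^{-n/4}$. By the Borel–Cantelli lemma, almost surely $R_\omega\le R+1$ for all large $n$. In the quasi-periodic case this holds for every $\omega$, with $b=\varepsilon n$. Choosing $n$ proportional to $|s|$ in (16) shows that $A$ is entire and

$$|A(s)|\le C_\omega e^{C|s|^3}.\tag{17}$$

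### 4.2. The tau function

Fix $\omega$. On $0\le s\le x$, let $k,l$ be the continuous solution of the Volterra system

$$k(x,s)=-\int_s^xq(t)\,l(t,t-s)\,dt,\qquad l(x,s)=q(s)+\int_s^xq(t)\,k(t,t-s)\,dt.$$

In particular,

$$l(x,x)=q(x),\qquad k(x,0)=-\int_0^xq^2.\tag{18}$$

For fixed $x>0$, write $\hat g=\int_0^xg(s)e^{2i\zeta s}ds$ and $(Jg)(s)=g(x-s)$. Substitution in (5) verifies that

$$e^{i\zeta x}T(x,\zeta)=\begin{pmatrix}1+\hat k&\hat l\\-\widehat{Jl}&e^{2i\zeta x}+\widehat{Jk}\end{pmatrix}.$$

The solution $v=T\,(m,1)^T$ has $v_1/v_2=m(\theta_x\omega,\zeta)$ and $v_2=\exp(i\zeta x-\int_0^xqm)$. Hence

$$e^{i\zeta x}v=e^{2i\zeta x}\big[(0,1)^T+O(1/|\zeta|)\big],\qquad y\ge y_0.$$

By Paley–Wiener, the term $e^{2i\zeta x}O(1/|\zeta|)$ is the transform of a function supported in $[x,\infty)$. Using (15) and inverting the transform on $(0,x)$ gives

$$l=A+A*k,\qquad Jk=-A*(Jl),$$

where $*$ denotes convolution on the half-line.

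Put $\Gamma g=A*(Jg)$. This operator on $L^2(0,x)$ has the real symmetric kernel $A(s+t-x)\mathbf 1_{s+t>x}$, and rescaling identifies it with $\Gamma_x$ in (2). The two equations become $Jk=-\Gamma l$ and $(1+\Gamma^2)l=A$. Thus $(1+i\Gamma)^{-1}A=l+iJk$, and (18) gives

$$\big[(1+i\Gamma)^{-1}A\big](x)=q(x)-i\int_0^xq^2.\tag{19}$$

After a shift of both variables by $x/2$, $\Gamma$ has the fixed kernel $A(s+t)\mathbf 1_{s+t>0}$ on $(-\infty,x/2)$. Differentiating the multiple integral for $\operatorname{tr}\Gamma^n$ with respect to the endpoint gives

$$\frac d{dx}\operatorname{tr}\Gamma^n=\frac n2\,(\Gamma^{n-1}A)(x),\qquad n\ge2.$$

Summing the series for $\log\det_2$, we find for small $\lambda$ that

$$\frac d{dx}\Big(\frac\lambda2\int_0^xA+\log{\det}_2(1+\lambda\Gamma)\Big)=\frac\lambda2\big[(1+\lambda\Gamma)^{-1}A\big](x).$$

Since $\Gamma$ is self-adjoint, both sides continue analytically along the imaginary axis to $\lambda=i$. By (19),

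$$(\log\tau)'=\frac i2\,q+\frac12\int_0^xq^2.$$

This proves (3) for $x>0$. Applying the same argument to $\theta_{-n}\omega$ for all $n$ shows that $q_\omega$ is real analytic on $\mathbb R$. Hence (3) holds on the whole line, and Theorem 2 is proved.

### 4.3. Growth of the tau function

Assume (17), and let $|z|=r\ge2$. Constants may now depend on $\omega$. Divide $(0,1)^2$ into $N^2$ equal squares, where $N=\lceil Cr^2\rceil$.

On the squares contained in $\{s+t\ge1\}$, replace $A$ in (2) by its Taylor polynomial of degree $M=\lceil Cr^3\rceil$. Set the kernel to zero elsewhere, and call the resulting operator $\Gamma'$. Its rank is at most $N(M+1)$ and its norm is at most $e^{Cr^3}$.

Put $\Gamma''=\Gamma_z-\Gamma'$. On the squares just treated, its kernel is at most $1/4$ by Cauchy's estimate. The squares cut by $s+t=1$ have total area $1/N$. On them $|z(s+t-1)|\le1$, so the kernel is $O(r)$. For a large enough constant in $N$, the Hilbert–Schmidt norm of $\Gamma''$ is therefore at most $1/2$. Integrating the kernels along the diagonal gives $\frac12\int_0^zA-\operatorname{tr}\Gamma'=O(r)$.

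The factorization

$$\tau(z)=e^{\,i(\frac12\int_0^zA-\operatorname{tr}\Gamma')}\,{\det}_2(1+i\Gamma'')\,\det\big(1+i(1+i\Gamma'')^{-1}\Gamma'\big)$$

now yields

$$\log|\tau(z)|\le Cr+N(M+1)\log(1+2\|\Gamma'\|)\le Cr^8.$$

So $\tau$ has finite order. The statements about simple poles and residues follow from (3).

If $q_\omega$ has no poles, then $V_\omega$ is entire and $\tau$ has no zeros. By Hadamard's theorem, $\log\tau$ is a polynomial. Then $V_\omega$ is a polynomial that is bounded on $\mathbb R$, so it is constant. The bounded function $q_\omega$ has constant derivative and is therefore constant. This proves Theorem 1.

## 5. Criterion for quasi-periodic complex potentials

We now prove Theorem 3.

### 5.1. Sufficiency

If $|m_n|\le C^n$, then (4) bounds $m_n'$ geometrically as well. For large $|\zeta|$, the series $\sum_nm_n(2i\zeta)^{-n}$ solves (8) and has modulus at most $1/4$. Every large non-real $\zeta$ is therefore regular, so $\zeta^2\notin\Sigma$.

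### 5.2. Necessity

Let $\Sigma\setminus\mathbb R$ be bounded. Put $h_j=2^{-j}$ and $\delta_j=2^{-j}\delta_0$, where $\delta_0$ is a small absolute constant. We prove by induction that all points with $\xi\ge R_j$ and $|y|\ge h_j$ are regular, with $|m|\le\mu_j$. Here

$$\mu_0=\tfrac18,\qquad\mu_{j+1}=\mu_j+C\delta_j,\qquad R_j\le R_{j+1}\le R_j+C'(j+1)2^{-j}.$$

The constant $C$ is absolute, so $\delta_0$ can be fixed to keep all $\mu_j\le1/4$. The case $j=0$ is (10), with $R_0$ also chosen so that $\Sigma\setminus\mathbb R\subset\{|E|<R_0^2\}$.

For the inductive step, apply Lemma 2 with $h=h_j$ and $R=R_j$. Write $R'$ for the common value of $R_\omega$. For $0\le x\le1/h$ consider

$$\Delta(\zeta)=\det\Big[T(x,\zeta)\binom{\tilde m(\omega,\zeta)}1,\ \binom{\tilde m(\theta_x\omega,\zeta)}1\Big].$$

On $|y|\le2h$ we have $\|T\|\le e^2$. The determinant vanishes when $m$ replaces $\tilde m$. By (12) and the maximum principle, throughout the half-strip,

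$$|\Delta|\le Ce^{-b(\xi-R')},\qquad|\tilde m|\le\mu_j+Ce^{-b(\xi-R')}.$$

Set $R_{j+1}=R'+b^{-1}\log(C/\delta_j)$. Since $b=\varepsilon/(4h)$, this has the required size. For $\xi\ge R_{j+1}$ we obtain $|\Delta|\le\delta_j$ and $|\tilde m|\le\mu_j+\delta_j$.

Now fix $\omega$ and such a $\zeta$ with $h/2\le y\le h$, and abbreviate $\tilde m(x)=\tilde m(\theta_x\omega,\zeta)$. By the bound on $\Delta$, the solution of (8) that equals $\tilde m$ at $x_0$ stays within $C\delta_j$ of $\tilde m$ on $[x_0-1/h,x_0]$. Since $\|T\|\le e^2$, solutions starting within a small fixed distance of $\tilde m(x_0)$ stay in $|m|\le1/2$ on that interval.

For these solutions, (6) shows that the derivative of the backward map, in the spherical metric, is

$$\frac{|v(x_0)|^2}{|v(x_0-1/h)|^2}\le e^{-3/5}.$$

For a suitable absolute $C_2$, the backward map therefore sends the spherical disc of radius $C_2\delta_j$ about $\tilde m(x_0)$ into the corresponding disc about $\tilde m(x_0-1/h)$.

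Solve backward from $x_0=n/h$ and let $n\to\infty$ along a subsequence. This gives a solution on $\mathbb R$ within $C\delta_j$ of $\tilde m$. At $\bar\zeta$ the same argument runs forward in $x$. The induction is complete.

The numbers $R_j$ have a finite limit $R_\infty$. Thus $m$ is holomorphic and bounded by $1/4$ on $\{\xi>R_\infty,\ y\ne0\}$. Let $g_j$ equal the $j$th function $\tilde m$ on $|y|<2h_j$, and $m$ elsewhere. The $g_j$ converge boundedly to $m$ off the real axis. They are holomorphic apart from jumps of size at most $\delta_j$ across two lines. Hence $\bar\partial m=0$ as a distribution, and $m$ continues holomorphically across $(R_\infty,\infty)$.

By symmetry and (10), $m$ is holomorphic and bounded by $1/4$ outside a disc independent of $\omega$, and it vanishes at infinity. Its coefficients in powers of $(2i\zeta)^{-1}$ are therefore bounded by $C^n$. Comparing coefficients in the integrated form of (8) shows that they are continuous and satisfy (4), so they are smooth. Finally, (15) gives the series for $A$. This proves Theorem 3.

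## 6. Application to particular complex potentials

### 6.1. Trigonometric and random potentials

Let

$$q(x)=c_0+\sum_{j=1}^nc_j\cos(\nu_jx+\varphi_j)$$

be nonconstant. It is quasi-periodic and has no poles. By Theorem 1, $H$ has non-real spectrum at arbitrarily large $|E|$. This holds for all frequencies and however small the amplitudes are. It includes the $\mathcal{PT}$-symmetric case $\varphi_j=0$.

The same conclusion holds for any stationary ergodic base, bounded and Lipschitz as in section 2.1, that is not almost surely determined by its values on a half-line. Such a base cannot be almost surely analytic.

### 6.2. Array potentials

Let $q(x)=\sum_{n\in\mathbb Z}g(x-x_n)$, where the positions are arbitrary subject to $0<\ell_1\le x_{n+1}-x_n\le\ell_2$. We claim that the non-real spectrum of $H$ is unbounded for each profile in Table 1.

**Table 1.** Arrays with unbounded non-real spectrum.

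| Profile $g$ | Why the array violates Theorem 1 |
|---|---|
| Nonzero, Lipschitz, supported in an interval shorter than $\ell_1$ | It is not analytic |
| $c\,e^{-x^2}$, $c\ne0$ | It is entire and nonconstant |
| $c\operatorname{sech}x$, $c\notin\mathbb Z$ | It has residue $-ic$ at $x_n+i\pi/2$ |

The locally uniform closure of the translates of $q$ is compact and consists of arrays of the same kind. It carries an ergodic invariant measure by the Krylov–Bogolyubov theorem. Since dichotomies pass to limits, the set $\Sigma\setminus\mathbb R$ of this measure lies in the spectrum of $H$. Theorem 1 now proves the claim. In the Gaussian case the array is nonconstant because otherwise the Fourier transform of $\sum_n\delta_{x_n}$ would be supported at the origin.

A single Gaussian or sech lobe has real spectrum [5], but no such arrangement of the lobes in Table 1 retains it. Up to scaling, $\mathrm{dn}$ is the equally spaced sech array. The last row therefore extends the necessity of the integrality condition in [9] to arbitrary spacings.

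Theorem 2 makes this quantitative. For the sech arrays in Table 1 and every $a>2\pi$, there are spectral points $\zeta^2$ with $\operatorname{Re}\zeta$ arbitrarily large and $|\operatorname{Im}\zeta|>e^{-a\operatorname{Re}\zeta}$.

### 6.3. Cnoidal potential

The form (3) does not exclude non-real spectrum at low energies. Take the finite-band base $q=\cos\alpha\;\mathrm{cn}\,x$ of [4], with modulus $\cos\alpha$ and $0<\alpha<\pi/2$.

From $q''=q\cos2\alpha-2q^3$ we obtain $V'''=(6V+\cos2\alpha)V'$. Hence $Y=V+2E+\frac12\cos2\alpha$ solves

$$Y'''=4(V-E)Y'+2V'Y,$$

which is the equation for products of solutions of $H\phi=E\phi$. The function $Y$ is the square of a solution when the constant $Y'^2-2YY''+4(V-E)Y^2$ vanishes. Using $V(0)=-\cos^2\alpha$, $V'(0)=i\cos\alpha$ and $V''(0)=2\cos^2\alpha$, one finds that it vanishes at

$$E=-\tfrac14e^{\pm2i\alpha}.$$

At these non-real energies there is a bounded solution, so they belong to the spectrum. They are the known band edges of the cnoidal wave [20]. Thus the suggestion in [4], that all the $\mathcal{PT}$-symmetric potentials constructed there are unbroken, fails for this potential.

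## 7. Conclusion

We have shown that a bounded stationary Wadati potential with real spectrum is generated by an entire tau function of finite order. The arctangent form used in the constructions from integrable equations is therefore necessary, with no assumption of periodicity, analyticity or $\mathcal{PT}$ symmetry. For quasi-periodic potentials, Theorem 3 extends the periodic criterion of [7] to any finite number of frequencies.

Three questions remain open. Outside the quasi-periodic class, Theorem 1 is an almost sure statement, and we do not know whether $A$ must have exponential type. We do not know whether the width $a/4$ in Theorem 2 is optimal. Finally, Theorem 3 decides reality only outside a bounded set, and the cnoidal example shows that complete reality needs a further condition at low energies.

## References

1. C. M. Bender and S. Boettcher, *Phys. Rev. Lett.* **80** (1998) 5243.
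2. V. V. Konotop, J. Yang and D. A. Zezyulin, *Rev. Mod. Phys.* **88** (2016) 035002.
3. M. Wadati, *J. Phys. Soc. Japan* **77** (2008) 074005.
4. K. Tamilselvan, T. Kanna and A. Khare, arXiv:1708.03083.
5. M. Klaus and J. K. Shaw, *Phys. Rev. E* **65** (2002) 036607.
6. G. Biondini and X.-D. Luo, *Phys. Lett. A* **382** (2018) 2632.
7. G. Biondini, J. Oregero and A. Tovbis, *On the spectrum of the periodic focusing Zakharov–Shabat operator*, arXiv:2010.04263.
8. F. Gesztesy and R. Weikard, *Acta Math.* **181** (1998) 63.
9. G. Biondini, X.-D. Luo, J. Oregero and A. Tovbis, *Elliptic finite-band potentials of a non-self-adjoint Dirac operator*, arXiv:2210.07303.
10. S. Kotani, in *Stochastic Analysis*, ed. K. Itô (North-Holland, 1984), p. 225.
11. R. A. Johnson, *Pacific J. Math.* **132** (1988) 343.
12. C. Remling and J. Zeng, *Reflectionless Dirac operators and canonical systems*, arXiv:2410.20218.
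13. S. Kotani, Y. Wang, J. Xu and S. Zhang, *Global flows for the cubic nonlinear Schrödinger equation without decay assumptions*, arXiv:2609.23324.
14. R. Johnson and J. Moser, *Commun. Math. Phys.* **84** (1982) 403.
15. R. Killip and M. Vişan, *Commun. Math. Phys.* **389** (2022) 1445.
16. B. Simon, *Ann. Math.* **150** (1999) 1029.
17. B. Fritzsche, B. Kirstein, I. Ya. Roitberg and A. L. Sakhnovich, arXiv:1112.1325.
18. F. J. Dyson, *Commun. Math. Phys.* **47** (1976) 171; C. Pöppe, *Physica D* **9** (1983) 103.
19. A. Ben-Artzi and I. Gohberg, *Oper. Theory Adv. Appl.* **56** (1992) 90.
20. J. Chen and D. E. Pelinovsky, *Nonlinearity* **31** (2018) 1955.
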